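# Pointing-Insensitive Magnus Gates at the Photon-Scattering Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical tweezers can entangle trapped ions through the Magnus effect, but photon scattering and pointing errors each limit the proposed gate to errors near $10^{-3}$. We find the least scattering that a given amount of light allows, and construct a tweezer that approaches it. For geometric phase gates on Zeeman qubits, the scattering error $p$ and the number of laser photons $\mathcal N$ obey $p\mathcal N\ge\pi/(\mathcal G\eta^2)$. Here $\eta$ is a Lamb-Dicke parameter and $\mathcal G$ depends only on the aperture. The bound covers all beam profiles, detunings and pulse shapes, and its constant is sharp. A bound of the same form holds for arbitrary gates driven on dipole transitions. Our tweezer is hollow and has an adjustable Magnus displacement. It cancels pointing errors to any order in all three directions, at a cost below 0.5% in the Lamb-Dicke limit at numerical aperture 0.35. For $^{174}$Yb$^+$, an explicit gate has $p\approx1.6\times10^{-5}$ and a coherent error below $6\times10^{-6}$ at 30 nm misalignment. Both are over a hundred times smaller than for the original Gaussian tweezer, at the same laser energy.

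---

Near a tight focus, the two circular components of a linearly polarized beam are displaced in opposite directions by $\lambda/2\pi$ [1,2]. Mazzanti *et al.* proposed using the resulting spin-dependent force for a two-qubit gate with one tweezer per ion [3]. For a Gaussian tweezer they report a scattering probability of $2\times10^{-3}$ and an error of $1.3\times10^{-3}$ at 30 nm misalignment. Gates based on transverse gradients have since been demonstrated [4–6] and modelled in detail [7].

Scattering can be reduced by using more light at a larger detuning [8], so the natural figure of merit is the product of error and laser energy. Kolhatkar and Mehta reduced the required power by about an order of magnitude by placing the ion at a standing-wave node and adding a weaker running wave [9]. Faorlin *et al.* interfere TEM$_{10}$ and TEM$_{00}$ beams and note that unbalancing them lowers the scattering [6]. These works evaluate particular configurations. General bounds are known for the photon cost of single-qubit gates [10], the peak power of pulse-shaped ion gates [11], Rydberg gates [12] and the optical trapping of particles [13].

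In this work, we optimize over all fields and all pulses. We take the hollow beam and the weak reference from Refs. [3,6,9], and pulsed phase-space loops from Ref. [14]. To our knowledge, the new results are the two lower bounds, the sharpness of the first, and the cancellation of pointing errors at almost no cost. All results are analytic.

***Setup –*** We consider a linear crystal along $x$. Ion $j$ has displacement $\hat x_j=\sum_m b_{jm}l_m(\hat c_m+\hat c_m^\dagger)$, where mode $m$ has frequency $\omega_m$ and $l_m=\sqrt{\hbar/2m_{\rm ion}\omega_m}$. The light at each ion is $\mathbf Ee^{-i\omega t}+\text{c.c.}$, with a slowly varying envelope

$$\mathbf E(\mathbf r,t)=\int_{\mathcal A}d\Omega\;\mathbf A(\mathbf n,t)\,e^{ik\mathbf n\cdot\mathbf r},\qquad \mathbf A\perp\mathbf n. \tag{1}$$

The aperture $\mathcal A$ is any set of directions, so standing waves are included. Let $\Phi_j$ be the photon flux sent to ion $j$, and let $\mathcal N=\sum_j\int\Phi_j\,dt$. Light that illuminates two ions, or passes an ion twice, is counted each time.

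A dipole $\hat{\mathbf D}$ scatters photons at the rate $\kappa\langle\hat{\mathbf D}^\dagger\cdot\hat{\mathbf D}\rangle$, with $\kappa=k^3/3\pi\varepsilon_0\hbar$. The flux limits the field gradient at every point (Appendix I):

$$|\partial_x\mathbf E|^2\le\kappa\hbar^2k^2\mathcal G\,\Phi,\qquad \mathcal G=\frac{3}{8\pi}\max_{|\mathbf e|=1}\int_{\mathcal A}d\Omega\;n_x^2\left(1-|\mathbf n\cdot\mathbf e|^2\right). \tag{2}$$

For a lens along $y$ with half-angle $\theta<\pi/2$,

$$\mathcal G=\frac38\int_0^\theta\left(\sin^3\vartheta-\tfrac14\sin^5\vartheta\right)d\vartheta\approx\frac{3\theta^4}{32}. \tag{3}$$

For the full sphere, $\mathcal G=2/5$.

***Tweezer Hamiltonian –*** We encode the qubit in the Zeeman states of an $S_{1/2}$ ground level. Far from resonance, the induced dipole is $\hat{\mathbf D}=\alpha_s\mathbf E+i\alpha_v\hat{\boldsymbol\sigma}\times\mathbf E$, and the light shift is

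$$\hat U=-\alpha_s|\mathbf E|^2+\alpha_v\,\hat{\boldsymbol\sigma}\cdot(i\mathbf E^*\times\mathbf E). \tag{4}$$

We assume a large Zeeman splitting, so that only the spin component $\hat\sigma_j$ along the bias direction $\mathbf e_B$ contributes. To first order in the displacements, the qubits couple to the motion through

$$\hat H=\sum_{j=1,2}g_j(t)\,\hat\sigma_j\hat x_j,\qquad g=2\alpha_v\,{\rm Re}\left[(i\partial_x\mathbf E^*\times\mathbf E)\cdot\mathbf e_B\right]. \tag{5}$$

A spin echo amounts to a change of sign of $g_j$.

The vector part of the dipole causes spin flips and Rayleigh dephasing [15] at the spin-averaged rate $\gamma=2\kappa\alpha_v^2|\mathbf E|^2$. We define the scattering error as $p=\sum_j\int\gamma_j\,dt$. Since $|g|\le2|\alpha_v||\mathbf E||\partial_x\mathbf E|$, Eq. (2) gives

$$g^2\le2\hbar^2k^2\mathcal G\,\gamma\,\Phi. \tag{6}$$

The polarizability, and with it the detuning, has dropped out.

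In phase space, the force on ion $j$ traces the curves $\zeta_{jm}(t)=\int_0^tg_je^{i\omega_mt'}dt'$. Each has length $L_j=\int|g_j|\,dt$. The motion decouples if the curves close for all modes with $b_{jm}\ne0$. The gate is then $\exp(i\varphi\hat\sigma_1\hat\sigma_2)$, with (Appendix II)

$$\varphi=\frac{2}{\hbar^2}\sum_mb_{1m}b_{2m}l_m^2\,{\rm Im}\oint\zeta_{2m}^*\,d\zeta_{1m}. \tag{7}$$

***Scattering limit –*** A closed curve of length $L_2$ lies within a distance $L_2/4$ of some point. Subtracting that point from $\zeta_{2m}$ leaves Eq. (7) unchanged, so

$$|\varphi|\le\frac{S L_1L_2}{2\hbar^2},\qquad S=\sum_m|b_{1m}b_{2m}|\,l_m^2. \tag{8}$$

Let $p_j$ and $\mathcal N_j$ be the contributions of ion $j$. Equation (6) and the Cauchy-Schwarz inequality give $L_j\le\hbar k\sqrt{2\mathcal Gp_j\mathcal N_j}$. We also have $\sqrt{p_1p_2}\le p/2$ and $\sqrt{\mathcal N_1\mathcal N_2}\le\mathcal N/2$. Every maximally entangling gate of the form (5) has $|\varphi|\ge\pi/4$, and therefore satisfies

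$$\boxed{\;p\,\mathcal N\ge\frac{\pi}{\mathcal G\eta^2}\;},\qquad \eta^2=k^2S. \tag{9}$$

For a lens, the constant cannot be improved whenever the mode frequencies are rationally independent. This is the case for two ions, whose frequency ratio is $\sqrt3$. Appendix I gives a beam that approaches equality in Eq. (6), and Appendix II gives pulses that approach equality in Eq. (8).

The light-shift gates of Refs. [3,6,9] drive circular loops in one mode $m$, using either sinusoidal intensity modulation or two tones of constant power. Whatever their optics, such gates obey (Appendix II)

$$p\,\mathcal N\ge\frac{2\pi^2}{\mathcal Gk^2|b_{1m}b_{2m}|\,l_m^2}. \tag{10}$$

This is at least $2\pi$ times the limit (9).

Gates that are not of the form (5) cannot change the scaling. Consider ions with any finite set of levels, driven on dipole transitions at any detuning, without the Lamb-Dicke approximation. Allow arbitrary local control of the internal states and arbitrary spin-independent control of the axial motion. Let $\Delta x$ be the largest position spread that any ion would have during the gate if the light were off, and let $P_{\rm sc}$ be the probability of scattering a photon.

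Suppose that, when no photon is scattered, a product state is mapped to a Bell state with infidelity $\delta<1/4$. Then (Appendix III)

$$P_{\rm sc}\,\mathcal N\ge\frac{(1-P_{\rm sc})^2(1-2\sqrt\delta)^2}{16\,\mathcal G\,k^2\Delta x^2}. \tag{11}$$

For two ions in the motional ground state, $\Delta x^2=S$. For small errors, no scheme in this class can therefore beat the limit (9) by more than a factor $16\pi$. We do not claim that the constant in Eq. (11) is sharp.

***Optimal tweezer –*** We place the bias field along the beam axis $y$. We work at the tune-out wavelength between the D1 and D2 lines, where $\alpha_s=0$ [16]. There, $p$ counts all scattered photons. The transverse field of the tweezer is

$$\mathbf E_\perp=\mathcal E(t)\left[u(\mathbf r)\,\mathbf e_z\pm i\,a\,v(\mathbf r)\,\mathbf e_x\right],\qquad u\simeq x,\quad v\simeq1, \tag{12}$$

and Maxwell's equations fix the longitudinal field. Near the focus, the two circular components have intensities proportional to $(x\mp a)^2$. The Magnus displacement $\lambda/2\pi$ is thus replaced by an adjustable length $a$.

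Without any expansion in position, Eq. (4) becomes

$$\hat U=g(t)\,\hat\sigma\,f(\mathbf r),\qquad f={\rm Re}(u^*v),\qquad |g|=2|\alpha_v|a\mathcal E^2. \tag{13}$$

The sign in Eq. (12) sets the sign of $g$.

If $f$ were exactly $x$, a static pointing error $\boldsymbol\epsilon_j$ would add only a single-qubit phase proportional to $\int g_j\,dt$. We choose pulses for which this integral vanishes. What remains is to make $f$ linear.

Flattening the strong beam $u$ would cost a fixed factor in power. We instead leave it unchanged and cancel its curvature with weak fields, whose share of the power vanishes as $a\to0$. In the focal plane it suffices to shape $v$. In three dimensions we add weak pairs of beams that are dark at the focus. For any order $M$, this gives $f=x+O(|\mathbf r|^{M+1})$.

To state the result, let $\rho\le1/k$ bound $\langle|\hat{\mathbf r}_j-\boldsymbol\epsilon_j|^{2M+2}\rangle^{1/(2M+2)}$ for both ions throughout the ideal gate. This length includes the pointing error and the thermal and driven motion in all three directions. Assume rationally independent axial frequencies. For every $M\ge1$ and $0<\delta\le1$, Appendix IV constructs a gate with

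$$p\,\mathcal N\le(1+\delta)\left(1+C_M\sqrt{k\rho}\right)\frac{\pi}{\mathcal G'\eta^2},\qquad 1-\mathcal F\le C_M\frac{(k\rho)^{2M+2}}{\eta^2}. \tag{14}$$

Here $1-\mathcal F$ is the coherent error for any input state, and $C_M$ depends only on $M$ and $\theta$. The constant $\mathcal G'$ satisfies $1-\mathcal G'/\mathcal G\le\sin^4\theta/(4\cos^2\theta)$, which is below 0.5% at $\sin\theta=0.35$.

***Characterization of the gate –*** Small values of $\delta$ in Eq. (14) require long pulse sequences, so we now give a short explicit gate. As in Ref. [3], we take two $^{174}$Yb$^+$ ions moving along $x$, with $\omega_c=2\pi\times1$ MHz and $l_c=5.39$ nm. The center-of-mass and stretch modes have $\bar n_c=0.62$ and $\bar n_s=0.23$. Keeping only the D1 and D2 lines, the tune-out wavelength is 355 nm. We choose $\sin\theta=0.35$, an aperture that transmits 99% of the Gaussian beam of Ref. [3].

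With $q=k\sin\theta$ and $s=q\sqrt{x^2+z^2}$, the focal-plane profiles are

$$u=x\,\frac{8J_2(s)}{s^2},\qquad v=\frac{2J_1(s)+10J_3(s)}{s},\qquad a=50\text{ nm}. \tag{15}$$

Both fit exactly within the aperture. Their curvatures cancel, and $|f-x|\le\frac{7}{576}|x|s^4$ throughout the focal plane. An offset of 30 nm along $x$ changes the force by a fraction $7\times10^{-5}$. For the Gaussian tweezer, with waist $w_0=0.5\,\mu$m, the fraction is $6\epsilon^2/w_0^2\approx2\times10^{-2}$.

Let $h(t)$ consist of two $\sin^2$ pulses, each of length 100 ns and area $1/2$, separated by $7\pi/\omega_s$. This pair leaves the stretch mode undisplaced. With $T=2\pi/\omega_c$, we apply

$$g_1(t)=K\left[h(t)-h(t-5T)\right],\qquad g_2(t)=g_1(t-9T/4). \tag{16}$$

Both modes close exactly, and $K\approx0.894\,\hbar/l_c$ gives $\varphi=\pi/4$. Table I lists the resulting errors, which are derived in Appendix V.

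**Table I.** Comparison with the Gaussian Magnus gate. Its energy follows from the quoted 156 µW per tweezer, at a mean duty of 1/2. Our coherent error is an upper bound for all input states and for independent offsets of up to 30 nm in the focal plane.

| | Ref. [3] | Eqs. (15), (16) |
|---|---|---|
| Scattering probability | $2\times10^{-3}$ | $1.6\times10^{-5}$ |
| Coherent error at 30 nm | $1.3\times10^{-3}$ | $<6\times10^{-6}$ |
| Laser energy | 37 nJ | $<34$ nJ |
| Gate time | 240 µs | 9.4 µs |
| Scattering probability $\times\,\mathcal N$ | $1.4\times10^{8}$ | $9.4\times10^{5}$ |

For these parameters the limit (9) is $3.0\times10^5$, and the bound (10) is $3.0\times10^6$. The misaligned gate is thus within a factor 3.1 of the limit. It is also more than three times better than any perfectly aligned circular-loop gate of the above kind with the same aperture and wavelength.

The peak power is about 80 mW. Splitting each pulse into weaker copies spaced by $T$ lowers it without changing the error estimates or the energy. At a gate time of 240 µs it is about 1.5 mW.

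Reference [3] also estimates a scattering probability of $10^{-6}$ for a Laguerre-Gaussian tweezer of about the same power. That value is incompatible with our bounds, because the force in such a beam relies on a longitudinal field that does not vanish at the center. For that beam and energy, Eq. (10) gives $p\gtrsim6\times10^{-5}$ (Appendix I).

Table I does not include defocus, radial motion, aberrations, heating, intensity noise or further atomic lines.

***Clock state case –*** For low-field $m_F=0$ clock states with splitting $\omega_q$, the electron spin component along the bias field flips the qubit. We multiply the $x$-polarized fields by $\sqrt2\cos\omega_qt$, which leaves the mean intensity and flux unchanged. In the rotating wave approximation, Eq. (13) becomes $gf(\mathbf r)\hat\tau_x/\sqrt2$, where $\hat\tau_x$ acts on the clock qubit. We obtain a Mølmer-Sørensen gate with the same pointing insensitivity and twice the value of $p\mathcal N$. This neglects the small differential Stark shift of the clock states.

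***Conclusions –*** The scattering error of a geometric phase gate at fixed laser energy has a sharp minimum, set by the aperture and the Lamb-Dicke parameter. For two ions, a much wider class of laser-driven gates can improve on it by at most a constant factor. A hollow tweezer with an adjustable Magnus displacement approaches the minimum through a single lens and can be made insensitive to pointing errors to any order. The sharp constant for arbitrary gates remains open.

## Appendix I: Optimal focal fields

By stationary phase, the converging wave far from the focus has amplitude $\lambda|\mathbf A|/r$. Hence $\hbar\omega\Phi=2\varepsilon_0c\lambda^2\int|\mathbf A|^2d\Omega$.

For a unit vector $\mathbf e$, only the part of $\mathbf e$ transverse to $\mathbf n$ contributes to $\mathbf e^*\cdot\mathbf A$. As in the bounds on focal intensity [17], the Cauchy-Schwarz inequality gives

$$|\mathbf e^*\cdot\partial_x\mathbf E|^2\le k^2\int n_x^2(1-|\mathbf n\cdot\mathbf e|^2)\,d\Omega\int|\mathbf A|^2d\Omega .$$

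Maximizing over $\mathbf e$ yields Eq. (2).

For a lens, the matrix $\int n_x^2n_\mu n_\nu\,d\Omega$ is diagonal. Its $xx$ entry is three times its $zz$ entry. Its $yy$ entry exceeds the $zz$ entry by $\pi\int_0^\theta\sin^3\vartheta(\cos^2\vartheta-\frac14\sin^2\vartheta)d\vartheta$. This is positive for $\theta<\pi/2$, because the integrand changes sign once and the integral vanishes at $\pi/2$. Thus $\mathbf e=\mathbf e_z$ is optimal, which gives Eq. (3).

Equality in Eq. (2) holds at the focus for $\mathbf A\propto-in_x(\mathbf e_z-n_z\mathbf n)$. By parity, this beam has $\mathbf E(0)=0$ and $\partial_x\mathbf E(0)\parallel\mathbf e_z$. Add a reference with $\mathbf E(0)\parallel\mathbf e_x$ in quadrature, and take $\mathbf e_B=\mathbf e_y$. The ratio of the two sides of Eq. (6) then tends to one as the reference becomes weak.

For a given beam, $\mathcal G$ may be replaced in Eqs. (6), (9) and (10) by its own value of $|\partial_x\mathbf E|^2/\kappa\hbar^2k^2\Phi$. For the paraxial Laguerre-Gaussian profile $(x+iz)e^{-(x^2+z^2)/w_0^2}$, this value is $6/(kw_0)^4$. Inserting $w_0=0.5\,\mu$m, $\lambda=369.5$ nm and $\mathcal N=7\times10^{10}$ in Eq. (10) gives $p\gtrsim6\times10^{-5}$.

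## Appendix II: Phase-space bounds

*Phase.* The commutator $[\hat x_i(t),\hat x_j(t')]=-2i\sum_mb_{im}b_{jm}l_m^2\sin\omega_m(t-t')$ is a number, so the Magnus expansion ends at second order. The coefficient of $i\hat\sigma_1\hat\sigma_2$ is

$$\hbar^{-2}\sum_mb_{1m}b_{2m}l_m^2\,{\rm Im}\int(\zeta_{2m}^*d\zeta_{1m}+\zeta_{1m}^*d\zeta_{2m}).$$

For closed curves, integration by parts shows that the two terms are equal, which gives Eq. (7).

To enclose a curve of length $L$, choose two points that cut it into equal halves. The distances from any point of the curve to these two sum to at most $L/2$. The curve therefore lies within $L/4$ of their midpoint.

*Sharpness.* Let the frequencies be rationally independent and let $\delta>0$. By Kronecker's theorem there is a $t_1>0$ with ${\rm sgn}(b_{1m}b_{2m})\sin\omega_mt_1\ge1-\delta$ for every mode with $b_{1m}b_{2m}\neq0$. There is also a $t_2>t_1$ with $|e^{i\omega_mt_2}-1|\le\delta$ for every mode.

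Kick ion 1 with impulses $K$ and $-K$ at times $0$ and $t_2$. Kick ion 2 in the same way at $t_1$ and $t_1+t_2$. Use pulses shorter than $\delta/\max_m\omega_m$. Each curve then fails to close by $O(K\delta)$.

The functions $1$, $\cos\omega_mt$ and $\sin\omega_mt$ are linearly independent on any interval. A final pulse of fixed duration and impulse $O(K\delta)$ can therefore close all curves while keeping $\int g_j\,dt=0$. The result is

$$L_j=2K[1+O(\delta)],\qquad \varphi=\frac{2K^2S}{\hbar^2}[1+O(\delta)],$$

so Eq. (8) is sharp. If both ions see the same beam shape, then $\gamma_j$ and $\Phi_j$ are proportional to $|g_j|$, and the remaining steps to Eq. (9) become equalities.

*Circular loops.* Let the resonant force on ion $j$ have amplitude $g_{0j}$ for a time $\tau$. In the rotating wave approximation, $n$ loops in mode $m$ give $|\varphi|=|b_{1m}b_{2m}|l_m^2g_{01}g_{02}\tau^2/(4\pi n\hbar^2)$.

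For an intensity proportional to $1-\cos\nu t$, we have $g_{0j}\tau=L_j$. For two tones $\mathbf E_a$ and $\mathbf E_b$, we have $g_{0}\le2|\alpha_v|(|\mathbf E_a||\partial_x\mathbf E_b|+|\mathbf E_b||\partial_x\mathbf E_a|)$, so $g_0$ obeys Eq. (6) with time-averaged $\gamma$ and $\Phi$. In both cases $g_{0j}\tau\le\hbar k\sqrt{2\mathcal Gp_j\mathcal N_j}$, and Eq. (10) follows.

## Appendix III: Arbitrary gates

We make the optical rotating wave approximation and let the ions decay independently. Between scattering events, the unnormalized state $\psi$ evolves under

$$\hat H=\hat H_{\rm mot}(t)+\sum_j\Big[\hat h_j(t)-\mathbf E_j(\hat x_j,t)\cdot\hat{\mathbf D}_j^\dagger-\mathbf E_j^*(\hat x_j,t)\cdot\hat{\mathbf D}_j-\frac{i\hbar\kappa}{2}\hat{\mathbf D}_j^\dagger\cdot\hat{\mathbf D}_j\Big].$$

Here $\hat{\mathbf D}_j$ is the lowering part of the dipole, and $\hat h_j$ acts on the internal levels of ion $j$. With $\gamma_j=\kappa\|\hat{\mathbf D}_j\psi\|^2$, we have $P_{\rm sc}=\sum_j\int\gamma_j\,dt$.

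Purify the initial motional state, and let $\chi(t)$ be its evolution under $\hat H_{\rm mot}$. We track the overlap with product states, in the spirit of the entanglement-rate arguments of Ref. [12]:

$$\Lambda(t)=\max_{\phi_1,\dots,\phi_N}|\langle\phi_1\cdots\phi_N\,\chi(t)|\psi(t)\rangle| .$$

The maximum runs over unit internal states, and $\Lambda(0)=1$.

At time $t$, let $\Psi$ be a maximizing product vector, with $\langle\Psi|\psi\rangle=\Lambda$. Put $\Pi=|\chi\rangle\langle\chi|$ and $\psi'=(1-\Pi)\psi$. Since $\phi_j$ is optimal, projecting $\psi$ onto all the other factors of $\Psi$ gives $\Lambda\Psi$. This projection commutes with $\hat{\mathbf D}_j$, so

$$\Lambda\|\hat{\mathbf D}_j\Psi\|\le\|\hat{\mathbf D}_j\Pi\psi\|. \tag{S1}$$

Write $\mathbf E_j=\langle\chi|\mathbf E_j|\chi\rangle+\delta\mathbf E_j$ and $e_j=\|\delta\mathbf E_j\chi\|$. Equation (2) is a Lipschitz bound on $\mathbf E_j$, so $e_j\le\hbar k\Delta x\sqrt{\kappa\mathcal G\Phi_j}$.

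The mean field, the $\hat h_j$ and $\hat H_{\rm mot}$ preserve the product form. Evolving $\Psi$ with these terms gives a trial vector at time $t+dt$. Only the terms containing $\delta\mathbf E_j$ and the decay terms can therefore lower $\Lambda$.

Both $\delta\mathbf E_j\chi$ and $\delta\mathbf E_j^*\chi$ are orthogonal to $\chi$. Consequently,

$$|\langle\Psi|\delta\mathbf E_j\cdot\hat{\mathbf D}_j^\dagger|\psi\rangle|\le e_j\|\hat{\mathbf D}_j\Psi\|\,\|\psi'\|,\qquad|\langle\Psi|\delta\mathbf E_j^*\cdot\hat{\mathbf D}_j|\psi\rangle|\le e_j\|\hat{\mathbf D}_j\psi'\| .$$

By Eq. (S1), the decay of ion $j$ lowers $\Lambda^2$ at a rate of at most $\kappa\Lambda\|\hat{\mathbf D}_j\Psi\|\|\hat{\mathbf D}_j\psi\|\le\gamma_j$. The function $\Lambda$ is Lipschitz, so for almost all $t$

$$-\frac{d\Lambda^2}{dt}\le\sum_j\Big[\gamma_j+\frac{2e_j}{\hbar}\big(\|\hat{\mathbf D}_j\Pi\psi\|\,\|\psi'\|+\Lambda\|\hat{\mathbf D}_j\psi'\|\big)\Big]\le\sum_j\Big[\gamma_j+2k\Delta x\sqrt{\mathcal G\gamma_j\Phi_j}\Big].$$

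The last step uses the Cauchy-Schwarz inequality, together with $\|\hat{\mathbf D}_j\Pi\psi\|^2+\|\hat{\mathbf D}_j\psi'\|^2=\|\hat{\mathbf D}_j\psi\|^2$ and $\Lambda^2+\|\psi'\|^2\le1$. Integrating over time gives

$$1-\Lambda^2(\tau)\le P_{\rm sc}+2k\Delta x\sqrt{\mathcal GP_{\rm sc}\mathcal N}.$$

The final two-ion state is within trace distance $\sqrt\delta$ of a Bell state, whose squared overlap with a product state is at most $1/2$. Hence $\Lambda^2(\tau)\le(1-P_{\rm sc})(\frac12+\sqrt\delta)$, and Eq. (11) follows. For motion in three dimensions, the same proof applies with $\mathcal G=2/5$ and with $\Delta x^2$ the total position variance.

## Appendix IV: Pointing errors to any order

A scalar wave $\int_{\mathcal A}b(\mathbf n)e^{ik\mathbf n\cdot\mathbf r}d\Omega$ is the $z$ component of a Maxwell field with $E_x=0$ and $\mathbf A=b\,(\mathbf e_z-n_z\mathbf e_y/n_y)$. The same holds with $x$ and $z$ exchanged.

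*Main pair.* For $v$ we take $b$ constant, with $v(0)=1$. For $u$ we take $b\propto-in_xn_y^2/(1-n_x^2)$. By parity, the longitudinal fields vanish at the focus, and after normalization $u=x+O(r^2)$. The strong beam gives equality in Eq. (2) with $\mathcal G$ replaced by

$$\mathcal G'=\frac{3}{8\pi}\int_{\mathcal A}\frac{n_x^2n_y^2}{1-n_x^2}\,d\Omega .$$

The integrand of $\mathcal G-\mathcal G'$ is that of $\mathcal G$ times $n_x^2n_z^2/[(1-n_x^2)(1-n_z^2)]$. This factor is at most $\sin^4\theta/(4\cos^2\theta)$.

*Dark waves.* The coefficient of $j_\ell(kr)Y_{\ell m}$ in a scalar wave is $4\pi i^\ell\int bY_{\ell m}^*d\Omega$. The functions $Y_{\ell m}$ with $\ell\le d$, together with $n_z/n_y$, are linearly independent on $\mathcal A$. Indeed, a linear relation would extend analytically to the hemisphere, where only $n_z/n_y$ is unbounded. The same holds for $n_x/n_y$.

We can therefore prescribe all these integrals at once. For any homogeneous harmonic polynomial $H$ of degree $d\ge1$, there is a wave $H+O(r^{d+1})$ of either polarization whose full vector field vanishes at the focus.

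*Products.* Every real homogeneous polynomial of degree $d\ge2$ is a sum of products of two real homogeneous harmonic polynomials, of degrees $j=\lfloor d/2\rfloor\ge1$ and $d-j$. This is a version of Calderón's completeness of products [18].

To prove it, note that the span of these products is invariant under rotations. The polynomials of degree $d$ split into inequivalent irreducible representations with $\ell=d,d-2,\dots$. The Legendre product $P_jP_{d-j}$ has a nonzero coefficient for each such $\ell$, because $d-2j\le1$. The span therefore contains all of them.

*Cancellation.* We add pairs of dark waves with transverse fields $\mathcal E\sqrt a\,(u_i\mathbf e_z\pm iv_i\mathbf e_x)$. The pairs are offset in frequency, so that their light shifts, intensities and powers add. Equation (13) then holds with $f={\rm Re}(u^*v)+\sum_i{\rm Re}(u_i^*v_i)$.

The main pair gives $x+O(r^2)$. By the two preceding steps, finitely many pairs remove the terms of degree $d$ without affecting lower degrees. We do this for $d=2,\dots,M$ in turn. The resulting $f$ is independent of $a$ and has bounded derivatives, so $|f-x|\le C|\mathbf r|^{M+1}$ everywhere. Here and below, $C$ depends only on $M$ and $\theta$, and lengths in error terms are in units of $1/k$.

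*Cost.* For $a\le1$, the flux exceeds that of the strong beam by a factor of at most $1+Ca$. The total intensity obeys $|\mathbf E|^2\le\mathcal E^2(a+C|\mathbf r|)^2$. Averaging it along the ideal evolution gives $\gamma\le2\kappa\alpha_v^2\mathcal E^2(a+C\rho)^2$. With the pulses of Appendix II,

$$p\,\mathcal N\le(1+\delta)(1+Ca)\Big(1+\frac{C\rho}{a}\Big)^2\frac{\pi}{\mathcal G'\eta^2}.$$

The choice $a=\sqrt\rho$ gives the first bound in Eq. (14).

*Fidelity.* For $f=x$, the gate is exact for every motional state and all offsets. Let $\psi_{\rm id}(t)$ be this ideal evolution, and let $R=f-x$. Duhamel's formula gives

$$\sqrt{1-\mathcal F}\le\|\psi-\psi_{\rm id}\|\le\sum_j\frac{L_j}{\hbar}\max_t\|R(\hat{\mathbf r}_j-\boldsymbol\epsilon_j)\,\psi_{\rm id}(t)\|. \tag{S2}$$

The last norm is at most $C\rho^{M+1}$, and $L_j^2\le(1+\delta)\pi\hbar^2/2S$. This gives the second bound in Eq. (14).

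## Appendix V: Errors of the explicit gate

*Profile.* Averaging over the disk $|\mathbf k_\perp|\le q$, the fields (15) are

$$u=\frac{4}{q^2}\langle-ik_xe^{i\mathbf k_\perp\cdot\mathbf r}\rangle,\qquad v=\langle(6-10k_\perp^2/q^2)e^{i\mathbf k_\perp\cdot\mathbf r}\rangle .$$

With $V=8J_2(s)/s^2$, we have $v=V-sV'$. The series for $J_2^2$ then gives

$$\frac fx=V^2-\frac s2(V^2)'=\sum_{j\ge0}(-1)^j(1-j)c_js^{2j},\qquad c_0=1,\quad\frac{c_{j+1}}{c_j}=\frac{2j+5}{2(j+1)(j+3)(j+5)} .$$

The $j=1$ term vanishes, and $c_2=7/576$. For $s^2\le20$, the terms with $j\ge3$ alternate and decrease. Their sum lies between $0$ and $(3s^2/35)c_2s^4\le2c_2s^4$. For $s^2>20$, the bound $|J_n|\le1$ gives $|f/x-1|<2.1<c_2s^4$. Thus $|f/x-1|\le c_2s^4$ for all $s$.

*Pulses.* The Fourier amplitude of $h$ vanishes at $\omega_s$. At $\omega_c$, its modulus is $\xi=|\cos(7\pi/2\sqrt3)|\times0.9936=0.9915$, where the second factor comes from the pulse shape. The four blocks in Eq. (16) do not overlap. Equation (7) gives $\varphi=(K\xi l_c/\hbar)^2$, so $L_1+L_2=4K<0.665\,\hbar/$nm.

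At all times $|\zeta_{jc}|\le K$. Also $|\zeta_{js}|\le K/2$, and this is nonzero for only one ion at a time. The mean displacement of an ion is therefore at most $K(2l_c^2+l_s^2/2)/\hbar<11.1$ nm. For each spin state, the position distribution is Gaussian with standard deviation below 6.7 nm.

*Coherent error.* With an offset of at most 30 nm, the distance $r$ from the beam axis satisfies

$$\langle r^{10}\rangle^{1/2}\le\langle(41.1+6.7X)^{10}\rangle^{1/2}\text{ nm}^5<1.93\times10^8\text{ nm}^5,$$

where $X$ is a standard normal variable. We have $|R|\le c_2q^4r^5$ and $q^4=1.473\times10^{-9}$ nm$^{-4}$. Equation (S2) gives $\sqrt{1-\mathcal F}<2.3\times10^{-3}$, so $1-\mathcal F<6\times10^{-6}$.

*Scattering.* Let $d$ be the $S$–$P$ dipole matrix element, and let $\Delta_{1,2}$ be the detunings from the two lines. Then $|\alpha_s|=(d^2/3\hbar)|1/\Delta_1+2/\Delta_2|$ and $|\alpha_v|=(d^2/3\hbar)|1/\Delta_1-1/\Delta_2|$. At the tune-out wavelength,

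$$\beta\equiv\hbar\kappa|\alpha_v|=\frac{3\kappa d^2}{2\omega_{\rm FS}}=3.3\times10^{-7}.$$

Here $\omega_{\rm FS}=2\pi\times100$ THz and $\kappa d^2=1.23\times10^8\,{\rm s}^{-1}\times(369.5/355)^3$, using the atomic data of Ref. [3].

The driven displacement averages to zero over spin states, so $\langle r^2\rangle\le(30^2+11.1^2+6.7^2)$ nm$^2$. The terms of higher order in $s$ and the longitudinal field add less than 1% to the intensity. Hence $\langle|\mathbf E|^2\rangle/\mathcal E^2\approx a^2+\langle r^2\rangle\lesssim3.6\times10^3$ nm$^2$, and

$$p=\frac{4K\beta}{\hbar a}\,\frac{\langle|\mathbf E|^2\rangle}{\mathcal E^2}\approx1.6\times10^{-5}.$$

*Energy.* In the focal plane, Parseval's theorem gives $\int u^2=16\pi/q^4$ and $\int v^2=(28/3)\,4\pi/q^2$. Including the longitudinal field, the power is at most $2\varepsilon_0c\int|\mathbf E_\perp|^2/\cos\theta$. Therefore

$$\mathcal N\le\frac{4K}{\hbar}\,\frac{16k^2(1+7q^2a^2/3)}{3\beta aq^4\cos\theta}\approx6.0\times10^{10},$$

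which corresponds to 33 nJ. The bounds quoted after Table I use $\mathcal G=1.44\times10^{-3}$ and $\eta^2=7.18\times10^{-3}$.
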